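\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{setup}[defn]{}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\SG}{S_{\cG}}
\newcommand{\gb}{\mathfrak{g}_\beta}
\newcommand{\Xc}{\mathfrak{X}_c}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Prop}{Prop}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A short proof of the Stacey-Roberts Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Stacey-Roberts Lemma says that composition with a submersion is a
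submersion between manifolds of smooth mappings. Earlier proofs build a
local addition compatible with the submersion by solving differential
equations. We build the inverse of the local addition instead. For the
inverse, compatibility is an affine equation, and one explicit formula
solves it. The proof needs only partitions of unity and the ordinary
inverse function theorem. It allows non-compact sources, sources with
corners and Banach targets. We also deduce the theorems of Amiri and
Schmeding on the monoid of smooth maps of a Lie groupoid and on its
regular Lie group of units.
\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}
\addcontentsline{toc}{section}{Introduction and statement of results}

Let $\cG=(G\rightrightarrows M)$ be a Lie groupoid with source $\alpha$
and target $\beta$. In \cite{AS}, Amiri and Schmeding develop the
differential geometry of the monoid
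\[
 \SG:=\{f\in C^\infty(G,G)\mid \beta\circ f=\alpha\},\qquad
 (f\star g)(x):=f(x)\,g\big(xf(x)\big).
\]
Their main results rest on the following theorem, which contains the
principal difficulty of their paper. The purpose of this note is to give
a simpler proof of it.

\medskip\noindent
\textbf{Stacey-Roberts Lemma} \emph{Let $N,X,Y$ be paracompact
finite-dimensional manifolds, where $N$ may have boundary or corners.
For every smooth submersion $\theta\colon X\to Y$, the map
\[
 \theta_*\colon C^\infty(N,X)\to C^\infty(N,Y),\qquad
 f\mapsto\theta\circ f,
\]
is a smooth submersion, that is, it admits submersion charts.}
\medskip

The result goes back to Stacey \cite[Theorem 5.1 and Corollary 5.2]{Sta}
and, in terms of submersion charts, to Roberts (see \cite{RV}).
Non-compact sources were treated in \cite[Lemma 2.4]{AS}. The strategy
there, which we keep, is to find local additions on $X$ and $Y$ with
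\begin{equation}\label{eq:add}
 \theta\circ\Sigma_X=\Sigma_Y\circ T\theta .
\end{equation}
The work lies in finding them. The construction in \cite{AS} combines a
Riemannian submersion, parallel transport and flows of compactly
supported vector fields. Its last step contained an error, which Steffens
repaired in \cite[Lemma 3.2.18]{Ste} using connections, parallel
transport and a fibrewise exponential map. Kristel and Schmeding
\cite{KS} gave a streamlined proof using sprays on anchored bundles and
extended the result to Banach targets. Descent and lifting of sprays
along submersions are also studied in the recent preprint
\cite[Section 4.4]{Spr}. A lifted spray is another way to obtain
\eqref{eq:add}. Along any of these routes one must integrate a
differential equation, differentiate the resulting map at the zero
section, and then invert it near the zero section.

Our proof keeps only the inversion. Let $\lambda$ and $\mu$ be the
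inverses of the two local additions, so that $\lambda(x,x')\in T_xX$ is
the vector leading from $x$ to $x'$. Then \eqref{eq:add} becomes
\begin{equation}\label{eq:log}
 T_x\theta\big(\lambda(x,x')\big)=\mu\big(\theta(x),\theta(x')\big).
\end{equation}
This equation is affine in the unknown $\lambda$. We start from any
candidate and correct its error with a right inverse of $T_x\theta$. The
error vanishes to second order on the diagonal, so the corrected map is
still invertible there. No metric, spray, parallel transport or
differential equation is needed.

For completeness we then derive the three main theorems of \cite{AS}.
Write $\SG(\alpha)$ for the group of units of $\SG$.

\medskip\noindent
\textbf{Theorem A} \emph{The set $\SG$ is a closed split submanifold of
$C^\infty(G,G)$. If $\alpha$ is proper, then every element of $\SG$ is a
proper map and the product $\star$ is smooth.}

\medskip\noindent
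\textbf{Theorem B} \emph{For every Lie groupoid $\cG$, the group
$\SG(\alpha)$ is open in $\SG$ and is a Lie group with this manifold
structure. Its Lie algebra is isomorphic to
$\gb:=\{\xi\in\Xc(G)\mid T\beta\circ\xi=0\}$ with the usual bracket of
vector fields.}

\medskip\noindent
\textbf{Theorem C} \emph{The Lie group $\SG(\alpha)$ is $C^1$-regular.
It is $C^0$-regular if $G$ is $\sigma$-compact.}
\medskip

Several ingredients are classical. What we call logarithms are, up to
conventions, the linearisations of Bokobza-Haggiag \cite{BH} from the
theory of pseudodifferential operators. Their invertibility is the
familiar last step of the tubular neighbourhood theorem
(cf.\ \cite[Chapter IV]{La} and \cite[Lemma 3.15]{KS}); we include a
proof. The correction formula is a version with parameters of the
textbook proof of the normal form of a submersion. Our contribution is to
use it in place of the geometric constructions above. The deduction of
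Theorems A--C follows the plan of \cite{AS}, but no result of that paper
is assumed.

\section{Notation and preliminaries}

\begin{setup}[Conventions]
All manifolds are Hausdorff. The manifolds $N,X,Y,G,M$ are paracompact
and finite-dimensional, and only $N$ may have boundary or corners.
Smoothness in infinite dimensions is meant in the sense of Bastiani. For
a vector bundle $E$, the locally convex space of compactly supported
smooth sections is denoted by $\Gamma_c(E)$, and
$\Xc(G):=\Gamma_c(TG)$. We write $g\sim f$ if the maps $f$ and $g$ agree
outside a compact set.
\end{setup}

\begin{defn}[cf.\ \cite{Gsub}]
A smooth map $q$ between locally convex manifolds is a \emph{submersion}
if for each point $p$ there are charts $\varphi$ around $p$ and $\psi$
around $q(p)$ with the following properties. The map $q$ sends the domain
of $\varphi$ into that of $\psi$, and $\psi\circ q\circ\varphi^{-1}$ is
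the restriction of a continuous linear map with a continuous linear right
inverse.
\end{defn}

\begin{setup}[The manifold of mappings]\label{mfd}
Let $\pi\colon TX\to X$ be the bundle projection. A \emph{local addition}
on $X$ is a smooth map $\Sigma\colon\Omega\to X$ on an open neighbourhood
of the zero section such that $\Sigma(0_x)=x$ and $(\pi,\Sigma)$ is a
diffeomorphism onto an open set $U\subseteq X\times X$. We give
$C^\infty(N,X)$ its standard manifold structure
(\cite[Theorem 10.4]{Mic}, \cite[Theorem 1.4]{GS}). Only two facts about
it enter the proof of the Stacey-Roberts Lemma.\footnote{If $N$ is not
$\sigma$-compact, one may give $\Gamma_c(E)$ the fine very strong
topology, as in \cite{AS}, or the locally convex direct limit topology,
as in \cite{GS}. The proof is the same in both cases.}
\begin{enumerate}
\item[(M1)] For every local addition $\Sigma$ and every
$f\in C^\infty(N,X)$, the map
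\[
 \varphi_f\colon U_f:=\{g\sim f\mid (f,g)(N)\subseteq U\}
 \to\Gamma_c(f^*TX),\qquad
 g\mapsto(\pi,\Sigma)^{-1}\circ(f,g),
\]
is a chart around $f$. In particular, the manifold structure does not
depend on $\Sigma$.
\item[(M2)] A smooth vector bundle morphism $E\to E'$ over $\id_N$
induces a continuous linear map $\Gamma_c(E)\to\Gamma_c(E')$.
\end{enumerate}
The first is the definition of the manifold structure. The second is the
Leibniz rule in local trivialisations.
\end{setup}

\section{Logarithms and the Stacey-Roberts Lemma}

\begin{defn}
A \emph{logarithm} on $X$ is a smooth map $\lambda\colon D\to TX$,
defined on an open neighbourhood $D\subseteq X\times X$ of the diagonal,
such that
\[
 \lambda(x,x')\in T_xX,\qquad \lambda(x,x)=0,\qquad
 \partial_2\lambda(x,x)=\id_{T_xX}.
\]
Here $\partial_2\lambda(x,x)$ is the derivative at $x'=x$ of the map
$x'\mapsto\lambda(x,x')$, which takes values in the fixed vector space
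$T_xX$. We call $\lambda$ \emph{invertible} if it is a diffeomorphism
onto an open subset of $TX$.
\end{defn}

If $\lambda$ is invertible, then $\Sigma:=\pr_2\circ\lambda^{-1}$ is a
local addition with $(\pi,\Sigma)^{-1}=\lambda$. So the charts in (M1)
take the form
\begin{equation}\label{eq:chart}
 \varphi_f(g)=\lambda\circ(f,g).
\end{equation}
The first lemma is standard and does not involve a submersion.

\begin{lem}\label{lem:log}
\begin{enumerate}
\item[\textup{(a)}] There is a logarithm on $X$.
\item[\textup{(b)}] Every logarithm on $X$ restricts to an invertible
logarithm on a smaller open neighbourhood of the diagonal.
\end{enumerate}
\end{lem}

\begin{proof}
Given an open cover $(W_i)$ of $X$, choose a smooth partition of unity
$(\rho_i)$ with locally finite supports and $\supp\rho_i\subseteq W_i$.
Put
\[
 D_\rho:=(X\times X)\setminus
 \bigcup_i\big(\supp\rho_i\times(X\setminus W_i)\big).
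\]
The removed sets are closed, form a locally finite family and miss the
diagonal. Hence $D_\rho$ is an open neighbourhood of the diagonal, and
\begin{equation}\label{eq:near}
 (x,x')\in D_\rho\ \text{ and }\ x\in\supp\rho_i
 \quad\Longrightarrow\quad (x,x')\in W_i\times W_i .
\end{equation}

(a) Let the $W_i$ be the domains of charts $\kappa_i$. On $D_\rho$ define
\[
 \lambda(x,x'):=\sum_i\rho_i(x)\,
 d\kappa_i(x)^{-1}\big(\kappa_i(x')-\kappa_i(x)\big)\in T_xX,
\]
where the $i$th term is zero for $x\notin\supp\rho_i$. By
\eqref{eq:near}, this is a locally finite sum of well-defined smooth
terms. It vanishes on the diagonal, and
$\partial_2\lambda(x,x)=\sum_i\rho_i(x)\id=\id$.

(b) Let $\lambda\colon D\to TX$ be a logarithm and $p\in X$. In a chart
around $p$ it has the form $(x,x')\mapsto(x,\ell(x,x'))$, with derivative
$\left(\begin{smallmatrix}\id&0\\ *&\id\end{smallmatrix}\right)$ at
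$(p,p)$. By the inverse function theorem, $p$ has an open neighbourhood
$W_p$ such that $W_p\times W_p\subseteq D$ and $\lambda$ maps
$W_p\times W_p$ diffeomorphically onto an open set. Form $D_\rho$ for the
cover $(W_p)_{p\in X}$.

Let $(x,x')\in D_\rho$ and pick $p$ with $x\in\supp\rho_p$. Then
$(x,x')\in W_p\times W_p$ by \eqref{eq:near}. Thus $D_\rho\subseteq D$
and $\lambda|_{D_\rho}$ is a local diffeomorphism. Any point of $D_\rho$
with the same image as $(x,x')$ has the form $(x,x'')$, because
$\pi\circ\lambda=\pr_1$. By \eqref{eq:near} it also lies in
$W_p\times W_p$, where $\lambda$ is injective. So $x''=x'$, and
$\lambda|_{D_\rho}$ is injective.
\end{proof}

\subsection*{Lifting a logarithm along a submersion}
\addcontentsline{toc}{subsection}{Lifting a logarithm along a submersion}

Let $\theta\colon X\to Y$ be a submersion. Fix a smooth bundle morphism
$\sigma\colon\theta^*TY\to TX$ over $\id_X$ with
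\[
 T_x\theta\circ\sigma_x=\id_{T_{\theta(x)}Y}\qquad(x\in X).
\]
Such right inverses exist locally, in submersion charts. A partition of
unity glues them, since a convex combination of right inverses is a right
inverse.

\begin{prop}\label{prop:lift}
For every logarithm $\mu\colon V\to TY$ on $Y$ there is an invertible
logarithm $\lambda\colon U\to TX$ on $X$ such that
$(\theta\times\theta)(U)\subseteq V$ and \eqref{eq:log} holds on $U$.
\end{prop}

\begin{proof}
Take any logarithm $\lambda_0$ on $X$ and intersect its domain with
$(\theta\times\theta)^{-1}(V)$. Its failure to satisfy \eqref{eq:log} is
\[
 e(x,x'):=\mu\big(\theta(x),\theta(x')\big)
          -T_x\theta\big(\lambda_0(x,x')\big)\in T_{\theta(x)}Y .
\]
We have $e(x,x)=0$, and the chain rule gives
$\partial_2e(x,x)=\id\circ T_x\theta-T_x\theta\circ\id=0$. Therefore
\begin{equation}\label{eq:formula}
 \lambda(x,x'):=\lambda_0(x,x')+\sigma_x\big(e(x,x')\big)
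\end{equation}
is again a logarithm. Applying $T_x\theta$ to \eqref{eq:formula} yields
\eqref{eq:log}. Now shrink the domain using Lemma \ref{lem:log}\,(b).
\end{proof}

\begin{proof}[Proof of the Stacey-Roberts Lemma]
Choose an invertible logarithm $\mu\colon V\to TY$ by Lemma
\ref{lem:log}, and let $\lambda\colon U\to TX$ be as in Proposition
\ref{prop:lift}. Fix $f\in C^\infty(N,X)$ and put $h:=\theta\circ f$. Let
$\varphi_f$ and $\psi_h$ be the charts \eqref{eq:chart} defined by
$\lambda$ and $\mu$.

If $g\in U_f$, then $\theta\circ g\sim h$ and
$(h,\theta\circ g)(N)\subseteq(\theta\times\theta)(U)\subseteq V$. So
$\theta\circ g$ lies in the domain of $\psi_h$, and \eqref{eq:log} gives
\begin{equation}\label{eq:linear}
 \psi_h(\theta\circ g)=\mu\circ(\theta\circ f,\theta\circ g)
 =T\theta\circ\lambda\circ(f,g)=T\theta\circ\varphi_f(g).
\end{equation}
In these charts $\theta_*$ is thus the restriction of the linear map
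\[
 L\colon\Gamma_c(f^*TX)\to\Gamma_c(h^*TY),\qquad
 (Ls)(n):=T_{f(n)}\theta\big(s(n)\big).
\]
It has the linear right inverse $J$ given by
$(Js)(n):=\sigma_{f(n)}(s(n))$. Both $L$ and $J$ are continuous by (M2).
As $f$ was arbitrary, $\theta_*$ is smooth and is a submersion.
\end{proof}

\begin{cor}\label{cor:fibre}
Each fibre $\theta_*^{-1}(h)$ is a closed split submanifold of
$C^\infty(N,X)$. For $f$ in this fibre, $\varphi_f$ is a submanifold
chart with model subspace $\Gamma_c(f^*\ker T\theta)$.
\end{cor}

\begin{proof}
The fibre is closed because $\theta_*$ is continuous. By
\eqref{eq:linear}, a map $g\in U_f$ belongs to it if and only if
$\varphi_f(g)\in\ker L=\Gamma_c(f^*\ker T\theta)$. This subspace is the
image of the continuous projection $\id-JL$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Suppose $X\subseteq\R^d$ and $Y\subseteq\R^k$ are open, and
$\lambda_0$ and $\mu$ are given by subtraction. Then \eqref{eq:formula}
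reads
\[
 \lambda(x,x')=x'-x+
 \sigma_x\big(\theta(x')-\theta(x)-d\theta(x)(x'-x)\big).
\]
The correction is the lifted Taylor remainder of $\theta$.
\item The proof applies verbatim when $X$ and $Y$ are Banach manifolds
in which every open cover admits a subordinate smooth partition of unity,
and $\theta$ admits submersion charts. The inverse function theorem holds
there, and (M1) is \cite[Theorem 1.4]{GS}. For (M2), note that the map is
continuous on the sections supported in a fixed compact set, and pass to
the locally convex direct limit. This gives \cite[Theorem A]{KS}, without
assuming that $\theta$ is surjective or that $N$ is $\sigma$-compact.
\end{enumerate}
\end{rem}

\section{The monoid of a Lie groupoid and its group of units}

Let $m\colon G^{(2)}\to G$ be the multiplication of $\cG$, defined on the
closed submanifold $G^{(2)}=\{(x,y)\mid\alpha(x)=\beta(y)\}$ of
$G\times G$, and let $\iota$ be the inversion. The general facts
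(M3)--(M5) used below are stated in Appendix \ref{app}. Put
\[
 P:=\{\phi\in C^\infty(G,G)\mid\beta\circ\phi=\beta\}.
\]
This is a monoid under composition. Both $\SG$ and $P$ are fibres of
$\beta_*$, so they are closed split submanifolds of $C^\infty(G,G)$ by
Corollary \ref{cor:fibre}. We compare them by the map $R$ used in
\cite{AS}.

\begin{lem}\label{lem:R}
The map $R\colon\SG\to P$, $R(f)(x):=xf(x)$, is a diffeomorphism, and
$R(f\star g)=R(g)\circ R(f)$.
\end{lem}

\begin{proof}
The product $xf(x)$ is defined and has target $\beta(x)$. For
$\phi\in P$, the product $x^{-1}\phi(x)$ is defined and has target
$\alpha(x)$. Hence $f\mapsto m\circ(\id_G,f)$ and
$\phi\mapsto m\circ(\iota,\phi)$ are mutually inverse maps between $\SG$
and $P$. They are smooth by (M3). Finally,
$R(f\star g)(x)=xf(x)\,g(xf(x))=R(g)\big(R(f)(x)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion was shown above. Suppose that $\alpha$ is proper.
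Then so is $\beta=\alpha\circ\iota$. For $f\in\SG$, $\phi\in P$ and
compact $K\subseteq G$ we have
\[
 f^{-1}(K)\subseteq\alpha^{-1}(\beta(K)),\qquad
 \phi^{-1}(K)\subseteq\beta^{-1}(\beta(K)).
\]
The left-hand sides are closed and the right-hand sides are compact, so
$f$ and $\phi$ are proper. By (M4), composition is smooth on $P$. Hence
$f\star g=R^{-1}(R(g)\circ R(f))$ is smooth in $(f,g)$.
\end{proof}

\subsection*{The Lie group of units}
\addcontentsline{toc}{subsection}{The Lie group of units}

\begin{proof}[Proof of Theorem B]
If $\phi\in P$ is a diffeomorphism, then $\beta\circ\phi^{-1}=\beta$. So
the unit group of $P$ is $H:=P\cap\Diff(G)$. By (M5), it is open in $P$.
It is both a subgroup and a submanifold of $\Diff(G)$, hence a Lie group.
By Lemma \ref{lem:R}, $\SG(\alpha)=R^{-1}(H)$ is open in $\SG$, and $R$
is a Lie group isomorphism from it onto the opposite group
$H^{\mathrm{op}}$.

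Let $\lambda$ be the logarithm of Proposition \ref{prop:lift} for
$\theta=\beta$. For a $C^1$-curve $c$ in $\Diff(G)$ with $c(0)=\id_G$,
the condition $\partial_2\lambda(x,x)=\id$ gives
\[
 \frac{d}{dt}\Big|_{t=0}\varphi_{\id_G}\big(c(t)\big)(x)
 =\frac{d}{dt}\Big|_{t=0}\lambda\big(x,c(t)(x)\big)
 =\frac{d}{dt}\Big|_{t=0}c(t)(x).
\]
Thus the chart $\varphi_{\id_G}$ induces the identification
$T_{\id_G}\Diff(G)=\Xc(G)$ of (M5). Corollary \ref{cor:fibre} now shows
that $T_{\id_G}H=\Gamma_c(\ker T\beta)=\gb$. The bracket of $H$ is the
negative of the usual bracket, so that of $H^{\mathrm{op}}$ is the usual
one.
\end{proof}

\begin{proof}[Proof of Theorem C]
Inversion identifies $H^{\mathrm{op}}$ with $H$, so it suffices to treat
$H$. Let $k=1$, or $k=0$ if $G$ is $\sigma$-compact. Let
$\gamma\in C^k([0,1],\gb)$, and let $\eta$ be its evolution in
$\Diff(G)$, which exists by (M5). Write $r_\phi$ for right translation by
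$\phi$. Since $\ev_x\circ r_\phi=\ev_{\phi(x)}$, applying $T\ev_x$ to
equation \eqref{eq:evol} gives
\[
 \frac{d}{dt}\,\eta(t)(x)=\gamma(t)\big(\eta(t)(x)\big)\in\ker T\beta .
\]
So $\beta(\eta(t)(x))$ is constant in $t$ and equals $\beta(x)$. This
means that $\eta(t)\in H$ for all $t$. As $H$ is a submanifold and a
subgroup, $\eta$ is a $C^{k+1}$-curve in $H$ and solves \eqref{eq:evol}
there. The map $\gamma\mapsto\eta(1)$ is the restriction of the smooth
evolution map of $\Diff(G)$ to the subspace $C^k([0,1],\gb)$. It takes
values in the submanifold $H$, so it is smooth as a map to $H$.
\end{proof}

\appendix
\section{Standard facts on mappings and diffeomorphisms}\label{app}

This appendix is needed only for Theorems A--C.

\begin{setup}[Submanifolds]
Submanifolds are modelled on closed vector subspaces. A map into a
submanifold is therefore $C^k$ if and only if it is $C^k$ as a map into
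the ambient manifold. A submanifold is \emph{split} if the subspaces are
complemented.
\end{setup}

\begin{setup}[Regularity]
A Lie group with Lie algebra $\mathfrak h$ is \emph{$C^k$-regular} if for
each $\gamma\in C^k([0,1],\mathfrak h)$ the problem
\begin{equation}\label{eq:evol}
 \eta'(t)=Tr_{\eta(t)}\big(\gamma(t)\big),\qquad\eta(0)=\mathbf 1,
\end{equation}
has a $C^{k+1}$-solution, its \emph{evolution}, and $\eta(1)$ depends
smoothly on $\gamma$. Using left instead of right translations gives the
same notion.
\end{setup}

\begin{setup}[Quoted results]
The following facts do not involve submersions.
\begin{enumerate}
\item[(M3)] The pushforward by a smooth map is smooth. The natural
bijection from $C^\infty(N,X\times Y)$ to
$C^\infty(N,X)\times C^\infty(N,Y)$ is a diffeomorphism. For a closed
submanifold $Z\subseteq X$, the manifold $C^\infty(N,Z)$ is a submanifold
of $C^\infty(N,X)$. See \cite[10.14, 10.5 and 10.8]{Mic}.
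\item[(M4)] The set $\Prop(G,G)$ of proper smooth maps is open in
$C^\infty(G,G)$. The composition map
$C^\infty(G,G)\times\Prop(G,G)\to C^\infty(G,G)$,
$(f,g)\mapsto f\circ g$, and the evaluations $\ev_x\colon f\mapsto f(x)$
are smooth. See \cite[11.4 and 11.7]{Mic}.
\item[(M5)] The group $\Diff(G)$ is open in $C^\infty(G,G)$ and is a Lie
group \cite[11.11]{Mic}. Taking pointwise velocities of curves through
$\id_G$ identifies its Lie algebra with $\Xc(G)$, equipped with the
negative of the usual bracket \cite{Sch}. It is $C^1$-regular, and
$C^0$-regular if $G$ is $\sigma$-compact
(\cite[Corollary 13.7]{Greg}, \cite[Section 5.4]{Sch}).
\end{enumerate}
\end{setup}

\end{document}
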